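\documentclass[preprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{slashed}
\usepackage{bm}
\usepackage{hyperref}

\begin{document}

\title{Torsion in the Einstein-Cartan portal at the HL-LHC: the analytic dimuon
angular distribution and stronger limits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This analysis treats the process $pp\to TS\to\chi\bar\chi A'$, $A'\to\mu^+\mu^-$,
analytically at lowest order. Here $TS$ is the torsion field, $\chi$ a dark fermion
and $A'$ a dark gauge boson. We prove that, for all masses and parton densities, the
Collins-Soper distribution is $1+\lambda\cos^2\theta_{CS}$ with $\lambda<0$. A
symmetric, centrally peaked shape, recently read as evidence for spin 2, is thus a
prediction for the spin-1 $A'$. We also bound the signal, in closed form, by a few
percent of the rate of $TS\to e^+e^-$. With 3000 fb$^{-1}$ at 14 TeV this gives
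expected 95\% confidence level limits of 0.05--0.10 ab on the resonant signal cross
section. At the ends of the previously projected exclusion intervals these limits are
about 90 to 540 times stronger than the earlier ones. They are at least ten times
stronger than any selection of dimuons with missing energy could provide. The earlier
upper mass limits, 5.5--7.0 TeV, do not hold in the stated model, which yields fewer
than two resonant signal events there. Published dilepton results instead exclude
torsion masses up to 5.1 TeV and imply an HL-LHC reach of about 6.2 TeV or more,
whatever the dark-sector masses.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Lepton pairs can reveal a heavy mediator at the Large Hadron Collider (LHC) in two
ways. The mediator may decay to leptons and form a peak at its own mass. It may also
decay to dark matter that radiates a lighter boson, which gives a lower peak together
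with missing transverse energy $E_T^{\rm miss}$ \cite{Gupta,Autran,Buschmann}. A
propagating torsion field couples to every fermion, so it produces both signatures.

The dilepton signature of torsion was studied in \cite{Belyaev,Barman} and searched for
by ATLAS \cite{ATLAS7}. Nam \cite{Nam} proposed torsion as a portal to a dark gauge
boson $A'$. He introduced the ratio of the two signal rates, plotted it, and used a
dilepton limit to cap the $A'$ signal at 0.05 fb. We take from that work the idea of
constraining one channel by the other.

Simulations of the $\mu^+\mu^-+E_T^{\rm miss}$ channel followed, for Run 3
\cite{Run3study} and for the High Luminosity LHC (HL-LHC) \cite{Elgammal}. In the
latter, Elgammal fits the simulated angular distribution with $1-\cos^4\theta_{CS}$ and
assigns spin 2 to the $A'$. He projects the exclusion of torsion masses in the intervals
1396--5545, 1402--6310, 1537--7026 and 1677--6927 GeV for $M_{A'}=200$, 300, 400 and
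500 GeV. These are the strongest HL-LHC projections for the model that we know of. New
dilepton searches have since appeared \cite{ATLAS26,CMS26}, and they are quoted in
\cite{ILC} as requiring a torsion mass above 5 TeV.

In the present analysis we calculate the polarized amplitudes with all masses retained.
They give the angular distribution and a bound on the rate that holds for every dark
matter mass allowed in the model. The bound strengthens the cross-section limits of
\cite{Elgammal} by about two orders of magnitude. It also shows that the signal
normalization used there is too large. No events were simulated. Every number below
follows from the displayed formulas and the cited inputs.

Section \ref{sec:model} defines the model and section \ref{sec:CS} the Collins-Soper
frame. Section \ref{sec:HL} collects the collider inputs. The signal and the background
are calculated in section \ref{sec:signal}, and section \ref{sec:sel} specifies the
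selection. Section \ref{sec:results} contains the angular distribution and the limits,
and section \ref{sec:summary} summarizes them.

\section{The theoretical signal model}
\label{sec:model}

The interactions of the axial torsion field $S_\mu$ and the vector field $A'_\mu$ are
\cite{Nam}
\begin{equation}
\mathcal L_{\rm int}=-g_\eta S_\mu\sum_\psi\bar\psi\gamma^\mu\gamma^5\psi
-g_DA'_\mu\bar\chi\gamma^\mu\chi .
\label{eq:L}
\end{equation}
The sum includes the Standard Model (SM) fermions and the Dirac fermion $\chi$. Table
\ref{tab:par} gives our notation and the benchmark of \cite{Elgammal}. We work at lowest
order in $g_\eta$, $g_D$ and the kinetic mixing of the $A'$ with hypercharge.

\begin{table}[h]
\caption{Model parameters. The mass assumption is $a<2m$.}
\label{tab:par}
\begin{tabular}{lll}
\hline\hline
Parameter & Description & Benchmark\\
\hline
$M\equiv M_{TS}$ & torsion mass & 1250--7000 GeV\\
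$a\equiv M_{A'}$ & dark gauge boson mass & 200--600 GeV\\
$m\equiv M_\chi$ & dark matter mass & 500 GeV\\
$g_D$ & dark gauge coupling & 1\\
$g_\eta$ & torsion coupling & 1/8\\
\hline\hline
\end{tabular}
\end{table}

Each light Dirac fermion contributes $\Gamma_\ell=g_\eta^2M/12\pi$ per color to the
torsion width. With SM masses neglected and left-handed neutrinos,
\begin{equation}
\Gamma=n\Gamma_\ell,\qquad n=22.5+(1-4m^2/M^2)^{3/2}\le23.5 ,
\label{eq:width}
\end{equation}
so $\Gamma/M<1\%$ at the benchmark. We use the narrow-width approximation and define the
resonant cross sections
\begin{align}
\sigma_\ell&=\sigma(pp\to TS)\,{\rm Br}(TS\to e^+e^-),\nonumber\\
\sigma_A&=\sigma(pp\to TS)\,{\rm Br}(TS\to\chi\bar\chi A')\,{\rm Br}(A'\to\mu^+\mu^-).
\end{align}

Kinetic mixing gives a chiral SM fermion of hypercharge $Y_f$ and charge $Q_f$ a coupling
to the $A'$ proportional to $Y_f-wQ_f$, where $w=m_W^2/a^2$. This is Eq.~(7) of
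\cite{Nam} rearranged. The squared couplings sum to $(15-36w+24w^2)/12$ for the muon,
and to $(103-200w+160w^2)/12$ for all fermions except the top quark. Further channels
only lower the muon fraction. For $a>m_W$ we therefore have
\begin{equation}
{\rm Br}(A'\to\mu^+\mu^-)\le\frac{15-36w+24w^2}{103-200w+160w^2}\le\frac{15}{103},
\label{eq:Br}
\end{equation}
where the last step is equivalent to $72w^2\le708w$.

\section{The Collins-Soper frame}
\label{sec:CS}

The Collins-Soper axis \cite{CS} is the spacelike unit vector $Z$ that lies in the plane
of the two beam four-momenta and is orthogonal to the dimuon momentum $k$. In the torsion
rest frame, let the $A'$ move along $\hat{\bm z}$ with Lorentz factor $\gamma$. Write the
beam direction as $\bm b=\sin\Theta\,\hat{\bm u}+\cos\Theta\,\hat{\bm z}$, with
$\hat{\bm u}\perp\hat{\bm z}$. Then $Z\propto(\bm k\cdot\bm b,\,k^0\bm b)$. Boosting to
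the $A'$ rest frame gives
\begin{equation}
\bm Z=Z_u\hat{\bm u}+Z_z\hat{\bm z}
=\frac{\gamma\sin\Theta\,\hat{\bm u}+\cos\Theta\,\hat{\bm z}}
{\sqrt{\gamma^2\sin^2\Theta+\cos^2\Theta}} .
\label{eq:Z}
\end{equation}

Let $f$ be the probability that the $A'$ has spin projection 0 along $\bm Z$. That state
decays to massless muons with density $\frac34\sin^2\theta_{CS}$. An equal mixture of the
projections $\pm1$ gives $\frac38(1+\cos^2\theta_{CS})$. We show in section
\ref{sec:results} that these two projections are equally populated. Before cuts, then,
\begin{equation}
\frac{d\sigma}{d\cos\theta_{CS}}\propto1+\lambda\cos^2\theta_{CS},\qquad
\lambda=\frac{1-3f}{1+f}.
\label{eq:lambda}
\end{equation}
This form is standard for spin 1 \cite{CS,LamTung}. The model enters through $f$.

\section{The HL-LHC setting}
\label{sec:HL}

We take $\sqrt s=14$ TeV and an integrated luminosity of 3000 fb$^{-1}$ in one
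experiment. The following published results are used. All limits are at the 95\%
confidence level (CL).

1. The next-to-leading-order cross section of a 5 TeV sequential boson $Z'_{\rm SSM}$ at
13 TeV is 0.7 fb, by Eq.~(2.8) of \cite{Fuks}.

2. The leading-order dielectron cross section of a 3 TeV $Z'_\psi$ at 14 TeV is 0.430 fb
in the window 2.8--3.2 TeV, with a quoted acceptance of 78\%, by Table 2 of \cite{Han}.

3. The observed lower limits on the $Z'_\psi$ mass are 4.8 TeV from ATLAS \cite{ATLAS26}
and 5.1 TeV from CMS \cite{CMS26}. CMS expects the HL-LHC to add about 1.7 TeV
\cite{CMSHL} to its Run 2 reach, which was 4.56 TeV \cite{CMS2}. We take this as 6.2 TeV.

4. The ATLAS dielectron efficiency in the fiducial region is 74\% at 6 TeV \cite{ATLAS2}.

A narrow vector boson is produced with cross section
$(\pi/3s)\sum_q(g_{Vq}^2+g_{Aq}^2)L_q(M^2/s)$. At the large momentum fractions relevant
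here, the parton luminosity $L_q$ decreases with $M^2/s$ and with the factorization
scale. For the $Z'_{\rm SSM}$, $g_V^2+g_A^2$ is 0.0396 for up quarks and 0.051 for down
quarks. Since $5.39/14>5/13$, the first input gives, at 14 TeV,
\begin{equation}
\sigma_\ell\le\frac{g_\eta^2}{0.0396}\Big(\frac{13}{14}\Big)^2\frac{0.7\ {\rm fb}}{22.5}
<0.011\ {\rm fb}\qquad(M\ge5.39\ {\rm TeV}).
\label{eq:abs}
\end{equation}
This number inherits the parton-density uncertainty of \cite{Fuks}.

\section{Signal rate and background estimation}
\label{sec:signal}

\subsection{Calculation of the model signal}

Consider $TS(P,e)\to\chi(p_1)\bar\chi(p_2)A'(k,\epsilon)$ with real polarization vectors
$e$ and $\epsilon$. Let $q$ be the $\chi\bar\chi$ invariant mass, $2m\le q\le M-a$, and put
\begin{gather}
N=P\cdot k=\tfrac12(M^2+a^2-q^2)=\gamma Ma,\qquad \Lambda^2=N^2-M^2a^2,\nonumber\\
W=N-a^2,\qquad Q=M^2-N,\qquad r=2m/q,\qquad\beta^2=1-r^2 .
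\end{gather}
Both $W$ and $Q$ are positive, and
\begin{gather}
W^2=\Lambda^2+q^2a^2,\qquad Q^2=\Lambda^2+q^2M^2,\qquad WQ=\Lambda^2+q^2N,\nonumber\\
NW=\Lambda^2+a^2Q=\gamma^2a^2Q+(\gamma^2-1)a^2N .
\label{eq:id}
\end{gather}

In the $\chi\bar\chi$ rest frame take $k=(W,0,0,\Lambda)/q$ and $P=(Q,0,0,\Lambda)/q$.
Let $\chi$ move along $\bm n=(h,0,c)$, with $h^2+c^2=1$. The fermion propagators have
denominators $D_{1,2}=a^2+2p_{1,2}\cdot k=N\mp\beta\Lambda c$. By the Dirac equation, the
two emission diagrams add up to
\begin{equation}
\frac{\mathcal M}{g_\eta g_D}=\bar u\Big[J\slashed e
+\frac{\slashed\epsilon\slashed k\slashed e}{D_1}
+\frac{\slashed e\slashed\epsilon\slashed k}{D_2}\Big]\gamma^5v
=\bar u\big[\slashed X\gamma^5-i\slashed V\big]v ,
\end{equation}
with $J=2p_1\cdot\epsilon/D_1-2p_2\cdot\epsilon/D_2$. The second form separates the
commutator and the anticommutator of $\slashed\epsilon\slashed k$ with $\slashed e$:
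\begin{align}
X&=Je+(D_1^{-1}-D_2^{-1})\,[(k\cdot e)\epsilon-(\epsilon\cdot e)k],\nonumber\\
\bm V&=(D_1^{-1}+D_2^{-1})\,[e^0\,\bm k\times\bm\epsilon
-\bm e\times(k^0\bm\epsilon-\epsilon^0\bm k)] .
\end{align}
The component $V^0$ drops out because $\bar u\gamma^0v=0$ in this frame. In terms of
two-component spinors $\varphi_{1,2}$,
\begin{gather}
\mathcal M=\frac{2g_\eta g_D}{D_1D_2}\,
\varphi_1^\dagger(Y_0+i\bm Y\cdot\bm\sigma)\varphi_2,\nonumber\\
Y_0=D_1D_2\,mX^0,\qquad
\bm Y=D_1D_2\big[m\bm V_\parallel+\tfrac q2(\bm V_\perp-\beta\,\bm n\times\bm X)\big],
\end{gather}
where $\parallel$ and $\perp$ refer to $\bm n$. For any two choices of the polarizations,
the fermion spin sum is a Euclidean product of real four-component vectors,
\begin{equation}
\sum\mathcal M\mathcal M'^*=8g_\eta^2g_D^2\,\frac{Y\cdot Y'}{(D_1D_2)^2}.
\label{eq:sum}
\end{equation}

We use the polarizations $x$, $y$, $e_L=(\Lambda,0,0,Q)/qM$ and
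$\epsilon_L=(\Lambda,0,0,W)/qa$. We list $Y_0$ first, then the components of $\bm Y$
along $\bm n$, $(c,0,-h)$ and $\hat{\bm y}$. The nine amplitudes $Y_{e\epsilon}$ are
\begin{align}
Y_{xx}&=(r\beta c\Lambda W,\ 0,\ 0,\ \beta^2hcWQ),\nonumber\\
Y_{yy}&=(r\beta c\Lambda W,\ 0,\ 0,\ \beta^2hc\Lambda^2),\nonumber\\
Y_{xy}&=NW\,(0,\ -rc,\ h,\ 0),\nonumber\\
Y_{yx}&=N\,(0,\ rcW,\ -h(W+\beta^2q^2),\ 0),\nonumber\\
Y_{Lx}&=-\tfrac qM\,\big(r\beta hN\Lambda,\ 0,\ 0,\
r^2N^2+\beta^2M^2(a^2c^2+Nh^2)\big),\nonumber\\
Y_{Ly}&=\tfrac qM\,\big(0,\ rhN^2,\ c(r^2N^2+\beta^2M^2a^2),\ 0\big),\nonumber\\
Y_{xL}&=qa\,(0,\ 0,\ 0,\ N+\beta^2c^2Q),\nonumber\\
Y_{yL}&=-qa\,(0,\ rhN,\ c(N+\beta^2Q),\ 0),\nonumber\\
Y_{LL}&=-(0,\ 0,\ 0,\ \beta^2q^2aMhc).
\label{eq:Y}
\end{align}
Adding their squares and using (\ref{eq:id}) gives
\begin{gather}
\mathcal T\equiv\frac{\sum|Y_{e\epsilon}|^2}{(D_1D_2)^2}
=-2+\frac H{D_1D_2}-G\Big(\frac1{D_1^2}+\frac1{D_2^2}\Big),\nonumber\\
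H=4N^2(1+2m^2/M^2)+2(q^2-2m^2)(M^2-4m^2)+2q^2a^2,\nonumber\\
G=(M^2-4m^2)(a^2+2m^2).
\end{gather}
The three-body phase space is $dD_1dD_2/128\pi^3M^2$, and
$dD_1dD_2=\beta\Lambda\,dq^2dc$. The ratio $R=\Gamma(TS\to\chi\bar\chi A')/\Gamma_\ell$
is therefore
\begin{align}
R&=\frac{g_D^2}{8\pi^2M^4}\int dD_1dD_2\,\mathcal T\nonumber\\
&=\frac{g_D^2}{8\pi^2M^4}\int_{4m^2}^{(M-a)^2}\!dq^2
\Big[\frac HN\ln\frac{N+\beta\Lambda}{N-\beta\Lambda}
-4\beta\Lambda\Big(1+\frac G{N^2-\beta^2\Lambda^2}\Big)\Big].
\label{eq:R}
\end{align}

Under the assumption $a<2m$, $R$ cannot exceed the value of (\ref{eq:R}) at $m=0$. To see
this, fix $D_1$ and $D_2$, which fixes $N$ and $q$. Then
\begin{align}
H(m)-H(0)&=-4m^2(M^2-2N^2/M^2+2q^2-4m^2)\le0,\nonumber\\
G(m)-G(0)&=2m^2(M^2-2a^2-4m^2)\ge0 .
\end{align}
The first sign follows from $q^2\ge4m^2>a^2$, which also gives $2N<M^2$. The second
follows from $M^2\ge(a+2m)^2>3a^2+4m^2$. Hence $\mathcal T(m)\le\mathcal T(0)$. The region
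$q\ge2m$, $|D_1-D_2|\le2\beta\Lambda$ lies inside the massless one, on which
$\mathcal T(0)\ge0$. This proves the claim.

For the massless integral put $\delta=a^2/M^2$, $\ell=\ln(1/\delta)$ and
$x=2N/M^2=2\sqrt\delta\cosh t$. Then $R(0)=g_D^2F/8\pi^2$, with
\begin{align}
F(\delta)&=\int_{2\sqrt\delta}^{1+\delta}dx\,
\Big\{\frac{4t}x\big[x^2-2(1+\delta)x+2(1+\delta)^2\big]-4\sqrt{x^2-4\delta}\Big\}
\nonumber\\
&=(1+\delta)^2\Big[8\int_0^{\ell/2}t\tanh t\,dt-3\ell\Big]+2\delta\ell+5(1-\delta^2)
\nonumber\\
&=(1+\delta)^2\Big[\ell^2-3\ell-\frac{\pi^2}3+4\ell\ln(1+\delta)
-4{\rm Li}_2(-\delta)\Big]+2\delta\ell+5(1-\delta^2).
\end{align}
This is the known function for the emission of a massive vector from massless fermions
\cite{Carone}. Together with (\ref{eq:Br}) it yields
\begin{equation}
\sigma_A\le\rho\,\sigma_\ell,\qquad
\rho=\frac{15}{103}\,\frac{g_D^2}{8\pi^2}\,F\Big(\frac{a^2}{M^2}\Big).
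\label{eq:rho}
\end{equation}
The production cross section cancels in this relation. It is therefore independent of the
parton densities, of QCD corrections to production, of $g_\eta$ and of the total torsion
width. It holds for every $m>a/2$.

\subsection{Estimation of the SM background}

We will constrain $\sigma_\ell$ with electron pairs whose mass is within 5\% of $M$. The
leading background is Drell-Yan production \cite{ATLAS2}, which has the same initial state
as the signal. Far above the $Z$ pole the two partonic cross sections are
\begin{equation}
\hat\sigma_{\rm DY}=\frac{(4\pi\alpha)^2K_q}{36\pi\hat s},\qquad
\hat\sigma_{TS}=\frac{g_\eta^4\,\hat s}{36\pi[(\hat s-M^2)^2+M^2\Gamma^2]} .
\end{equation}
Here $K_q$ is the average over the four chirality combinations of
$(T_{3q}T_{3e}/\sin^2\theta_W+Y_qY_e/\cos^2\theta_W)^2$, so $K_u=0.60$ and $K_d=0.31$. The
window has $\Delta\ln\hat s=0.20$ and contains 94\% of the resonance. If the luminosity is
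taken constant across it, the background and signal yields obey
\begin{equation}
\frac{N_b}{N_s}\lesssim\frac{0.20\,K_u(4\pi\alpha)^2}{0.94\,\pi g_\eta^4}\,
\frac\Gamma M\simeq0.016 .
\label{eq:bs}
\end{equation}
We round this up to 0.02 to allow for the slope of the luminosity. Interference is
neglected, as in \cite{ATLAS7,ATLAS2}.

\section{Event selection}
\label{sec:sel}

We require two electrons with $p_T>30$ GeV and $|\eta|<2.5$, and $|M_{ee}-M|<0.05M$. No
cut on jets or on $E_T^{\rm miss}$ is needed.

For $M\ge5.39$ TeV the pair rapidity satisfies $|y|\le\ln(\sqrt s/M)<0.96$. At lowest
order every event with $|\cos\theta_{CS}|<c_0=\tanh1.54$ is then accepted. The decay
$TS\to e^+e^-$ follows $1+\cos^2\theta_{CS}$, so the acceptance exceeds
$(3c_0+c_0^3)/4>0.87$.

Including the mass window and the Run 2 electron efficiency gives
$0.87\times0.94\times0.74\simeq0.6$. We assume an overall efficiency of 0.5 at the HL-LHC,
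which leaves room for radiation and resolution losses. Equations (\ref{eq:abs}) and
(\ref{eq:bs}) then give $N_b\lesssim0.33$.

\section{Results}
\label{sec:results}

We first obtain the angular distribution of the muons from the $A'$. Massless quarks with
a purely axial coupling produce the torsion in an equal mixture of the linear
polarizations $\cos\Theta\,\hat{\bm u}-\sin\Theta\,\hat{\bm z}$ and
$\hat{\bm z}\times\hat{\bm u}$. By (\ref{eq:sum}), the $A'$ density matrix is real in a
basis of linear polarizations. The projections $\pm1$ on any axis are thus equally
populated, as used in (\ref{eq:lambda}).

Fix $q$ and put $u=\beta\Lambda/N$. Define
$\langle g\rangle=\int_{-1}^1dc\,g/(1-u^2c^2)^2$. Averaging over the azimuth of $\chi$
relative to $\hat{\bm u}$ leaves six functions:
\begin{gather}
T_\parallel=\big\langle U+\tfrac14|Y_{xx}+Y_{yy}|^2\big\rangle,\qquad
T_\perp=\big\langle U+\tfrac14|Y_{xy}-Y_{yx}|^2\big\rangle,\nonumber\\
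T_{LT}=\tfrac12\big\langle|Y_{Lx}|^2+|Y_{Ly}|^2\big\rangle,\qquad
T_{TL}=\tfrac12\big\langle|Y_{xL}|^2+|Y_{yL}|^2\big\rangle,\qquad
T_{LL}=\big\langle|Y_{LL}|^2\big\rangle,\nonumber\\
T_I=-\tfrac12\big\langle(Y_{xx}+Y_{yy})\cdot Y_{LL}
+Y_{xL}\cdot Y_{Lx}+Y_{yL}\cdot Y_{Ly}\big\rangle ,
\end{gather}
where $8U=|Y_{xx}-Y_{yy}|^2+|Y_{xy}+Y_{yx}|^2=\beta^4q^4N^2h^2(1+c^2)$. The rate for
polarization $\bm Z$, summed over the two torsion states, is proportional to
\begin{multline}
Z_u^2\,(T_\parallel\cos^2\Theta+T_\perp+T_{LT}\sin^2\Theta)
+Z_z^2\,[T_{TL}(1+\cos^2\Theta)+T_{LL}\sin^2\Theta]\\
+2Z_uZ_z\,T_I\sin\Theta\cos\Theta .
\end{multline}
With (\ref{eq:Z}), its average over $\cos\Theta$ is
\begin{multline}
\mathcal N=\tfrac23(T_\perp+T_{LT}+T_{TL})\\
+z\big[\gamma^2T_\parallel+(\gamma^2-1)T_\perp-T_{LT}
-(2\gamma^2-1)T_{TL}+T_{LL}+2\gamma T_I\big],
\end{multline}
where $z=\int_0^1dt\,t^2(1-t^2)/[\gamma^2(1-t^2)+t^2]$. The same average, summed over all
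three $A'$ polarizations, is
\begin{equation}
\mathcal D=\tfrac43(T_\parallel+T_\perp+T_{LT}+T_{TL})+\tfrac23T_{LL}.
\end{equation}
The fraction that enters (\ref{eq:lambda}) is therefore
\begin{equation}
f=\frac1R\int dq^2\,\frac{dR}{dq^2}\,\frac{\mathcal N}{\mathcal D}.
\label{eq:f}
\end{equation}

This expression gives $f>1/3$, and hence $\lambda<0$, for all masses. To prove it, put
$\xi=9z$, $\zeta=9\gamma^2z$ and $\kappa=2\zeta-\xi-2$. The integral for $z$ shows that
$0<\xi\le6/5\le\zeta<3$. Rearranging,
\begin{equation}
9\mathcal N-3\mathcal D=(4-\zeta)(T_\perp-T_\parallel)+\kappa(T_\perp-T_{TL})
+(2-\xi)(T_{LT}-T_{LL})+2\gamma\xi T_I .
\label{eq:Delta}
\end{equation}
We show in five steps that this is positive.

1. The function $ch^2g/(1-u^2c^2)$ vanishes at $c=\pm1$. Integrating its derivative for
$g=1$, $h^2$ and $3+c^2$ gives
\begin{align}
\langle h^2\rangle-2(1-u^2)\langle c^2\rangle&=u^2\langle c^2h^2\rangle,\nonumber\\
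\langle h^4\rangle-4(1-u^2)\langle c^2h^2\rangle&=3u^2\langle c^2h^4\rangle,\nonumber\\
\langle h^2(3+c^2)\rangle-4(1-u^2)\langle c^2(1+c^2)\rangle
&=u^2\langle c^2h^2(1+3c^2)\rangle .
\end{align}
Since $1-u^2\ge\gamma^{-2}$, it follows that
\begin{equation}
\gamma^2\langle h^2\rangle\ge2\langle c^2\rangle,\quad
\gamma^2\langle h^4\rangle\ge4\langle c^2h^2\rangle,\quad
\gamma^2\langle h^2(3+c^2)\rangle\ge4\langle c^2(1+c^2)\rangle .
\label{eq:mom}
\end{equation}

2. By (\ref{eq:Y}), each scalar product in $T_I$ is nonpositive, so $T_I\ge0$. The last
component of $Y_{Lx}$ shows that $T_{LT}>0$. With (\ref{eq:mom}) and $q<M$ it also gives
\begin{equation}
T_{LT}\ge\tfrac12\beta^4q^2M^4a^2\gamma^2\langle h^4\rangle\ge2T_{LL}.
\end{equation}
The last two terms of (\ref{eq:Delta}) thus have a strictly positive sum.

3. Let $E=N(W+\beta^2q^2/2)$. Explicitly,
\begin{align}
T_\perp&=\langle U+r^2c^2N^2W^2+h^2E^2\rangle,\nonumber\\
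T_\parallel&=\langle U+r^2c^2\beta^2\Lambda^2W^2
+h^2c^2\beta^4(\Lambda^2+q^2N/2)^2\rangle .
\end{align}
Because $\Lambda^2\le NW$, we have $\beta^2(\Lambda^2+q^2N/2)\le E$. Therefore
\begin{equation}
T_\perp-T_\parallel\ge\gamma^{-2}r^2N^2W^2\langle c^2\rangle+E^2\langle h^4\rangle\ge0 .
\end{equation}
Also $U\le E^2h^2(1+c^2)/2$ and $h^2(3+c^2)=3h^4+4c^2h^2$. By (\ref{eq:mom}),
\begin{equation}
T_\perp\le r^2N^2W^2\langle c^2\rangle+\tfrac12(3+\gamma^2)E^2\langle h^4\rangle .
\end{equation}
Hence $T_\perp-T_\parallel\ge T_\perp/3$ whenever $\gamma^2\le3$.

4. We next show $T_\perp\ge T_{TL}$. Eliminating $W^2$ and $Q^2$ by (\ref{eq:id}),
\begin{align}
T_\perp-T_{TL}={}&\big\langle N^2\Lambda^2(1-\beta^2c^2)
+\beta^2q^2a^2N^2(\tfrac12h^2-c^2)
-\tfrac12\beta^4q^2a^2\Lambda^2c^2(1+c^2)\big\rangle\nonumber\\
&+\beta^2q^2N\big\langle NWh^2-2a^2Qc^2\big\rangle\nonumber\\
&+\tfrac18\beta^4q^4M^2a^2\big\langle\gamma^2h^2(3+c^2)-4c^2(1+c^2)\big\rangle .
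\end{align}
The second and third lines are nonnegative by (\ref{eq:mom}) and $NW\ge\gamma^2a^2Q$. In
the first line use $1-\beta^2c^2\ge h^2$ and split $N^2\Lambda^2h^2$ into equal halves.
Apply $\Lambda^2\ge\beta^2(\gamma^2-1)q^2a^2$ to one half and $N^2\ge\gamma^2q^2a^2$ to
the other. The first line is then at least
$q^2a^2(\beta^2N^2+\Lambda^2)\langle\gamma^2h^2/2-c^2\rangle\ge0$.

5. If $\kappa\ge0$, steps 2--4 make (\ref{eq:Delta}) positive. Suppose $\kappa<0$. From
$\kappa=\zeta(2-\gamma^{-2})-2\ge\frac25-\frac65\gamma^{-2}$ we get $\gamma^2<3$ and
$\kappa\ge-4/5$. From $2\zeta<2+\xi$ we get $\zeta<8/5$. The first term of
(\ref{eq:Delta}) is then at least $\frac45T_\perp$ by step 3, and the second is at least
$-\frac45T_\perp$. Step 2 completes the proof.

The same argument covers off-shell torsion exchange. The quark current is conserved, so
one only replaces $M$ by $\sqrt{\hat s}$. The sign of $\lambda$ thus survives integration
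over any parton densities.

At threshold, $M\to a+2m$, one finds $T_\parallel=T_{LL}=0$ and
$T_\perp=T_{LT}=T_{TL}=T_I$. This gives $f=1/2$ and the shape
$1-\frac13\cos^2\theta_{CS}$. The point fitted in \cite{Elgammal}, $M=2$ TeV and
$a=m=500$ GeV, is close to this value. There $\mathcal N/\mathcal D$ equals 0.55, 0.49 and
0.47 at the lower end, the middle and the upper end of the $q^2$ range.

The spin-1 signal therefore always peaks at $\cos\theta_{CS}=0$, whereas lowest-order
Drell-Yan production has $\lambda=+1$. Such a peak does not indicate spin 2. The two
hypotheses differ in the Legendre moment of $P_4(\cos\theta_{CS})$, which is 0 for the $A'$
and $-2/63$ for $1-\cos^4\theta_{CS}$. These values hold before cuts. The histogram in
\cite{Elgammal} also contains acceptance effects, which we have not modeled.

\subsection{Statistical interpretation}

We use the CL$_s$ criterion \cite{Read,Junk}. A signal of mean yield $N_s$ adds no event
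with probability $e^{-N_s}$. Every set of outcomes thus has $P_{s+b}\ge e^{-N_s}P_b$, and
${\rm CL}_s\ge e^{-N_s}$ for any test statistic. Exclusion at 95\% CL needs
$N_s\ge\ln20=3.0$. With 3000 fb$^{-1}$, no $\mu^+\mu^-+E_T^{\rm miss}$ analysis can set a
limit below 1 ab, even with full efficiency and no background.

For the selection of section \ref{sec:sel}, $N_b<\ln2$. The median background-only outcome
is then zero events, for which ${\rm CL}_s=e^{-N_s}$. The expected limit is
$\sigma_\ell<3.0/(0.5\times3000\ {\rm fb}^{-1})=2.0$ ab. A 10\% uncertainty on the
efficiency changes it by less than 2\%. Equation (\ref{eq:rho}) converts it into
\begin{equation}
\sigma_A<\rho\times2.0\ {\rm ab}
=3.7\times10^{-3}\,g_D^2\,F(a^2/M^2)\ {\rm ab}\qquad(M\ge5.39\ {\rm TeV}).
\label{eq:limit}
\end{equation}

Table \ref{tab:lim} compares this with \cite{Elgammal} at the upper ends of the intervals
quoted there. At those masses the earlier limit equals the assumed signal cross section,
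which we obtain by logarithmic interpolation of Table II of that work. Our limit is lower
by factors of about 90 to 540, and it is 10 to 20 times below the 1 ab floor.

Two qualifications apply. First, (\ref{eq:limit}) uses the universal coupling in
(\ref{eq:L}) and says nothing about a leptophobic mediator. Second, it refers to resonant
production. For a sample with an off-shell tail, the gain must be multiplied by the
resonant fraction.

\begin{table}[h]
\caption{Expected 95\% CL limits on $\sigma_A$ at 14 TeV with 3000 fb$^{-1}$ and $g_D=1$.
The last column is the upper bound from Eqs.~(\ref{eq:abs}) and (\ref{eq:rho}) on the
number of resonant $\mu^+\mu^-+E_T^{\rm miss}$ events before cuts, for $g_\eta=1/8$.}
\label{tab:lim}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$M_{A'}$ (GeV)&$M_{TS}$ (GeV)&$F$&$\rho$&Ref.~\cite{Elgammal} (ab)&This work (ab)&Gain&Events\\
\hline
200&5545&26.0&0.048&52&0.096&540&1.6\\
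300&6310&20.7&0.038&17&0.076&220&1.3\\
400&7026&17.6&0.032&5.8&0.065&90&1.1\\
500&6927&13.9&0.026&7.1&0.051&140&0.9\\
\hline
\end{tabular}
\end{table}

If the cross sections tabulated in \cite{Elgammal} were correct, all four end points would
be excluded by these large margins. They are, however, incompatible with (\ref{eq:L}). For
$5.39\le M\le7.03$ TeV and $200\le a\le600$ GeV we have $\rho<0.058$. Equation
(\ref{eq:abs}) then gives $\sigma_A<6.4\times10^{-4}$ fb, or fewer than two events before
cuts. The tabulated values at 6 TeV are 0.026--0.030 fb, over 40 times this bound.

The same excess appears at 3 TeV, where parton densities are well known and off-shell
effects are small. We divide input 2 of section \ref{sec:HL} by 0.78 for the acceptance and
by 0.97 for the window. We multiply by a QCD factor of 1.4 and by the coupling factor 1.78
derived below. This gives $\sigma_\ell\lesssim1.42$ fb. For $a=200$ GeV, $\rho=0.028$, so
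$\sigma_A\lesssim0.04$ fb against a tabulated 1.58 fb. We cannot identify the source of the
difference from the published information. Its consequence is that the
$\mu^+\mu^-+E_T^{\rm miss}$ channel does not reach 5.39 TeV at this benchmark.

Valid mass limits follow from the dilepton peak by coupling rescaling \cite{Carena}. The
$Z'_\psi$ also couples axially and universally to SM fermions, with
$g_\psi=0.46/2\sqrt6=0.0939$ \cite{Han}. The two bosons have the same quark flavor
composition and the same acceptance. At every mass and collider energy,
\begin{equation}
\frac{\sigma_\ell(TS)}{\sigma_\ell(Z'_\psi)}=\frac{g_\eta^2}{g_\psi^2}\,\frac{22.5}n ,
\label{eq:psi}
\end{equation}
which lies between 1.69 and 1.78 by (\ref{eq:width}).

We treat both bosons as narrow, although the torsion is up to 1.85 times wider. This costs
at most $\sqrt{1.85}=1.36$ in a background-dominated limit. It costs $4.74/3.00=1.58$ if
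the wider peak picks up an isolated event, such as the one at 5.2 TeV in \cite{CMS26}. Both
factors are smaller than (\ref{eq:psi}).

The $Z'_\psi$ limits therefore carry over conservatively. Existing data exclude the
benchmark range up to 5.1 TeV, in agreement with the statement in \cite{ILC}. This closes
the windows below 1396--1677 GeV left open in \cite{Elgammal}. It also removes the 4 and
5 TeV points for which discovery luminosities were given there. The HL-LHC reaches about
6.2 TeV with only $3000/1.69\simeq1800$ fb$^{-1}$.

The further gain from the full data set can only be estimated here. The two CMS reaches,
4.56 TeV with 140 fb$^{-1}$ and 6.2 TeV with 3000 fb$^{-1}$, differ by 0.092 in $M/\sqrt s$
and by a factor of 18 in integrated luminosity divided by $s$. An exponential extrapolation
with this slope turns the factor 1.69 into 0.2 TeV, for a reach near 6.4 TeV.

\section{Summary}
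\label{sec:summary}

A torsion field with universal couplings gives a dilepton peak as well as a
$\mu^+\mu^-+E_T^{\rm miss}$ signal from dark radiation. We calculated the latter at lowest
order with full mass and spin dependence. Its Collins-Soper distribution is
$1+\lambda\cos^2\theta_{CS}$, with $\lambda$ given by Eqs.~(\ref{eq:lambda}) and
(\ref{eq:f}). We proved that $\lambda<0$ for all masses, so the spin-1 $A'$ itself produces
a central peak.

We also proved the rate bound (\ref{eq:rho}). Combined with published collider inputs and
an assumed dielectron efficiency of 50\%, it leads to the first two results below. The last
two follow from (\ref{eq:psi}). All refer to $g_\eta=1/8$ and $g_D=1$.

- The expected HL-LHC limits on the resonant signal are 0.096, 0.076, 0.065 and 0.051 ab
for $M_{A'}=200$, 300, 400 and 500 GeV. The limits of \cite{Elgammal} at the same torsion
masses are 52, 17, 5.8 and 7.1 ab.

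- Between 5.39 and 7.03 TeV the HL-LHC produces fewer than two resonant
$\mu^+\mu^-+E_T^{\rm miss}$ events. The upper mass limits of \cite{Elgammal}, including
those nominally above ours, cannot be attained in that channel.

- Torsion masses from the lower end of the benchmark range up to 5.1 TeV are already
excluded, independently of $M_{A'}$ and $M_\chi$.

- The expected exclusion extends to about 6.2 TeV with 1800 fb$^{-1}$ and, by
extrapolation, to about 6.4 TeV with 3000 fb$^{-1}$.

\bigskip
\textbf{Data Availability Statement:} No data were generated for this work.

\end{document}
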